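\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention*}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\plov}{plov}
\DeclareMathOperator{\Aut}{Aut}
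\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Volume growth in arbitrary entropy]{Volume growth of endomorphisms of arbitrary entropy and of groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of a normal projective variety in any characteristic, or of a compact K\"ahler manifold. We prove that the volume of its $n$-th iterated graph is asymptotic to $Cn^p\Lambda^n$, where $\Lambda$ is the largest dynamical degree and $p$ is an integer, for which we give sharp bounds. On an abelian variety, $p$ is half the sum of the squared sizes of those Jordan blocks on the Tate space whose eigenvalues lie on the unit circle. This extends a formula of Lin--Oguiso--Zhang and Hu from automorphisms of zero entropy to all surjective endomorphisms.

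We also obtain:
(1) the corresponding asymptotics for commuting endomorphisms;
(2) a formula of Bass--Guivarc'h type for every finitely generated group of automorphisms with polynomial volume growth, and a complete list of the exponent sequences that occur in it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ has dimension $d\ge1$. It is either a normal projective variety over an algebraically closed field of arbitrary characteristic, with an ample class $H$, or a compact K\"ahler manifold, with a K\"ahler class $H$. For a surjective endomorphism $f$ of $X$, Gromov's iterated graph $\Gamma_n=\{(x,f(x),\dots,f^{n-1}(x))\}\subset X^n$ has volume
\[
\Vol(\Gamma_n)=\Bigl(\sum_{m=0}^{n-1}(f^m)^*H\Bigr)^d .
\]
Put $\deg_k(f)=(f^*H)^k\cdot H^{d-k}$, and let $\lambda_k=\lim_n\deg_k(f^n)^{1/n}$ be the dynamical degrees. The exponential growth rate of $\Vol(\Gamma_n)$ is $\Lambda(f)\coloneqq\max_k\lambda_k$, whose logarithm is the algebraic entropy \cite{Gro03}.

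In zero entropy the volume grows polynomially. The exponent $\plov(f)$ was introduced by Cantat and Paris-Romaskevich \cite{CPR21}. Lin, Oguiso, and Zhang \cite{LOZ25} computed it for complex tori, and Hu \cite[Theorem~1.1]{Hu22} for abelian varieties in every characteristic: if the Jordan form of $f$ on the Tate space is $J\oplus\overline J$ and the blocks of $J$ have sizes $k_i$, then $\plov(f)=\sum_ik_i^2$. Here we remove the assumptions that $f$ is invertible and of zero entropy, and then pass from one map to several. In each case we find the asymptotics on an arbitrary $X$ and an explicit formula on abelian varieties.

\subsection{Endomorphisms of arbitrary entropy}

The ratios $\mu_k=\lambda_k/\lambda_{k-1}$ satisfy $\mu_1\ge\dots\ge\mu_d$. They are the cohomological Lyapunov multipliers of Xie \cite{Xie}, and we call them simply \emph{multipliers}. Set
\[
u(f)=\#\{k:\mu_k>1\},\qquad e(f)=\#\{k:\mu_k=1\}.
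\]
When $X$ is an abelian variety, we fix a prime $\ell$ different from the characteristic and an embedding $\bQ_\ell\hookrightarrow\bC$. A surjective self-morphism is then an isogeny followed by a translation, and it acts on the Tate space $V_\ell(X)$ through the isogeny. By \cite[Theorem~1.5]{Hu22}, the Jordan form of this action has the shape $J\oplus\overline J$.

\begin{theorem}\label{thm:A}
Let $f$ be a surjective endomorphism of $X$, and write $\Lambda,u,e$ for $\Lambda(f),u(f),e(f)$. There are a constant $C>0$ and an integer $p$ such that
\[
\Vol(\Gamma_n)=(C+o(1))\,n^p\Lambda^n .
\]
Moreover, the following hold.
\begin{enumerate}
\item One has $p\equiv e\pmod 2$ and $e\le p\le e^2$.
\item If $e>0$, then $\deg_{u+1}(f^n)\asymp n^\kappa\Lambda^n$ for an even integer $\kappa$, and
\[
e+\frac{\kappa(\kappa+2)}4\le p\le e\Bigl(\frac\kappa2+1\Bigr).
\]
\item If $X$ is an abelian variety and $J=\bigoplus_iJ_{\zeta_i,k_i}$, where $J_{\zeta,k}$ is the Jordan block of size $k$ with eigenvalue $\zeta$, then
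\[
p=\sum_{|\zeta_i|=1}k_i^2 .
\]
\end{enumerate}
\end{theorem}

In particular, $\Vol(\Gamma_n)=O(\Lambda^n)$ if and only if one dynamical degree is strictly larger than all the others. The bounds in (1) and (2) are sharp; see Remark~\ref{rmk:sharp}.

\begin{remark}
In zero entropy, where $e=d$, Theorem~\ref{thm:A} is known. The parity is due to Lin, Oguiso, and Zhang \cite{LOZ25}, the sharp bounds to Hu and Jiang \cite{HJ25,HJ26a}, and (3) is Hu's theorem. In positive entropy, Hu \cite{Hu26} recently refined an estimate of Dinh and Sibony \cite{DS05} to $\Vol(\Gamma_n)=O(n^{(e^3+2e)/3}\Lambda^n)$. His bound also covers rational maps, which we do not treat. For morphisms, Theorem~\ref{thm:A} replaces it by an asymptotic equivalence and lowers the exponent to the optimal $e^2$.
\end{remark}

The proof rests on a factorization of the intersection form. At a gap $\mu_k>\mu_{k+1}$ we construct forms of degrees $k$ and $d-k$ which still satisfy the Hodge index theorem. They play the roles of a dominant subspace and its complement. When the gap separates the multipliers larger than $1$ from the others, the volume is asymptotic to a constant times the product of the two smaller volumes (Propositions~\ref{prop:split} and~\ref{prop:product}). Repeating this step isolates the multipliers equal to $1$, and these produce the power of $n$.

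\subsection{Commuting endomorphisms}

Let $f_1,\dots,f_s$ be commuting surjective endomorphisms of $X$. Their $n$-th iterated graph $\Gamma_n$ is formed with all the maps $f_1^{m_1}\cdots f_s^{m_s}$, $0\le m_j<n$, so that
\[
\Vol(\Gamma_n)=\Bigl(\sum_{0\le m_1,\dots,m_s<n}(f_1^{m_1}\cdots f_s^{m_s})^*H\Bigr)^d .
\]

\begin{theorem}\label{thm:B}
There are a constant $C>0$ and an integer $p$ such that
\[
\Vol(\Gamma_n)=(C+o(1))\,n^p\prod_{j=1}^s\Lambda(f_j)^n .
\]
Moreover, the following hold.
\begin{enumerate}
\item With $e=\sum_je(f_j)$ and $l=\min\{d,e\}$, one has $p\equiv e\pmod2$ and $e\le p\le e+l(l-1)$.
\item Let $X$ be an abelian variety. Decompose $H^1_{\et}(X,\bQ_\ell)\otimes\bC$ into the joint generalized eigenspaces $U_\chi$ of the $f_j^*$, where $\chi=(\chi_1,\dots,\chi_s)$. Put $K_\chi=\{j:|\chi_j|=1\}$, and let $I_\chi\subset\bC[f_1^*,\dots,f_s^*]$ be the ideal generated by the $f_j^*-\chi_j$ with $j\in K_\chi$. Then
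\[
p=\sum_\chi\Bigl(\frac{|K_\chi|}2\dim U_\chi+\sum_{m\ge1}\dim I_\chi^mU_\chi\Bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{Groups with polynomial volume growth}

Let $G\subset\Aut(X)$ be generated by a finite symmetric set $S$ containing the identity. Put $\Delta_n=\sum_{g\in S^n}g^*H$. Then $\Delta_n^d$ is the volume of the graph $\{(g(x))_{g\in S^n}\}$. If $G$ has polynomial growth, we write $D(G)$ for its growth degree, which is given by the formula of Bass and Guivarc'h \cite{Bas72,Gui73}. By a \emph{staircase} of length $d$ we mean a sequence of integers
\[
a_1\ge\dots\ge a_d=0\quad\text{with}\quad a_i-a_{i+1}\le1\ \text{ for all }i<d.
\]

\begin{theorem}\label{thm:C}
The volume $\Delta_n^d$ is bounded by a polynomial in $n$ if and only if $G$ has polynomial growth and all its elements have zero entropy. In that case the following hold.
\begin{enumerate}
\item There is a staircase $(a_i)$ of length $d$ such that
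\[
\Delta_n^k\cdot H^{d-k}\asymp n^{kD(G)+2(a_1+\dots+a_k)}\qquad(1\le k\le d).
\]
Furthermore, $\Delta_n^d=(C+o(1))\,n^{\plov(G)}$ for some $C>0$, where
\[
\plov(G)\coloneqq d\,D(G)+2\sum_ia_i\le d\,D(G)+d(d-1).
\]
\item Let $X$ be an abelian variety, and let $I$ be the augmentation ideal of a finite index subgroup of $G$ acting unipotently on $U=H^1_{\et}(X,\bQ_\ell)$. Then $\dim I^mU=2\,\#\{i:a_i\ge m\}$ for $m\ge1$, and hence
\[
\plov(G)=d\,D(G)+\sum_{m\ge1}\dim I^mU .
\]
\item Every staircase of length $d$ occurs on $E^d$, for any elliptic curve $E$. Already for groups with two generators, $\plov(G)-d\,D(G)$ takes every even value from $0$ to $d(d-1)$.
\end{enumerate}
\end{theorem}

By (3), the gap below the maximal value found by Hu and Jiang \cite{HJ26a} for one automorphism has no counterpart for two.

\begin{remark}
We do not prove that the exponent $p$ in Theorem~\ref{thm:A} is always the sum of the squared parts of a partition of $e$, as it is on abelian varieties. Appendix~\ref{app} shows that the Hodge index theorem, which is our only positivity input, does not force the underlying staircase to come from a Jordan form.
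\end{remark}

\begin{convention*}
For positive quantities, $x\asymp y$ means that $x/y$ and $y/x$ are bounded. As in \cite{Hu22}, $x_n\sim y_n$ means that $x_n/y_n$ converges to a positive real number, not necessarily to $1$.
\end{convention*}

\section{Hodge--Lorentz packages}

The forms produced by our factorization need not come from varieties. We therefore use the abstract setting of Hu and Jiang \cite{HJ26b}.

\begin{definition}
A \emph{(Hodge--Lorentz) package} of degree $d\ge1$ is a triple $(V,\cC,Q)$. Here $V$ is a finite-dimensional real vector space, $\cC\subset V$ is a nonempty open convex cone, and $Q$ is a symmetric $d$-linear form which is positive on $\cC^d$. If $d\ge2$, we require that $Q(-,-,c_3,\dots,c_d)$ have at most one positive eigenvalue for all $c_i\in\cC$. A \emph{symmetry} is a map $T\in\GL(V)$ with $T\cC=\cC$ which multiplies $Q$ by a constant $\delta(T)$.
\end{definition}

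By the Hodge index theorem, $\N^1(X)_\bR$ with the ample cone and the intersection form is a package, and so is $H^{1,1}(X,\bR)$ with the K\"ahler cone; see \cite[\S2]{HJ26b}. For a surjective endomorphism $f$, the map $f^*$ is invertible, and a class is nef if and only if its pullback is nef (see \cite{DP04} for the K\"ahler case). Thus $f^*$ is a symmetry.

Fix a package and $H\in\cC$. We write $x^{[k]}$ for $k$ copies of $x$, and $Q[x]=Q(x^{[d]})$. We write $x\le y$ if $y-x\in\overline\cC$. Expanding $x_i=\frac12(c_i+x_i)-\frac12(c_i-x_i)$ shows that
\begin{equation}\label{eq:mono}
|Q(x_1,\dots,x_d)|\le Q(c_1,\dots,c_d)\quad\text{if }-c_i\le x_i\le c_i\text{ for all }i.
\end{equation}
Since $\cC$ is open, any bounded subset of $V$ lies between $-cH$ and $cH$ for some $c>0$.

Let $V_k$ be the quotient of $\Sym^kV$ by the kernel of its pairing with $\Sym^{d-k}V$. Symmetries act on $V_k$. The space $V_1$, with the image of $\cC$, is again a package, which we call the \emph{reduction}. For a symmetry $T$, put $\deg_k(T)=Q((TH)^{[k]},H^{[d-k]})$. This is a matrix coefficient of $T|_{V_k}$, and by \eqref{eq:mono} it dominates all the others up to a constant. Hence
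\begin{equation}\label{eq:norm}
\deg_k(T^n)\asymp\|T^n|_{V_k}\|,
\end{equation}
and $\lambda_k=\lim_n\deg_k(T^n)^{1/n}$ is the spectral radius of $T|_{V_k}$. Note that $\lambda_d=\delta(T)$.

The signature condition implies the Khovanskii--Teissier inequalities: for $\alpha,\beta\in\cC$, the sequence $Q(\alpha^{[k]},\beta^{[d-k]})$ is log-concave in $k$. So we may define the multipliers $\mu_1\ge\dots\ge\mu_d$ and the numbers $\Lambda(T)$ and $e(T)$ as in the introduction. Since $\deg_k(T^{-n})=\delta(T)^{-n}\deg_{d-k}(T^n)$, the multipliers of $T^{-1}$ are the $\mu_k^{-1}$. In particular,
\begin{equation}\label{eq:spec}
\text{every eigenvalue of $T$ on the reduction has modulus in $[\mu_d,\mu_1]$.}
\end{equation}

We recall the Ptolemy inequality and its proof from \cite[\S2]{HJ26b}.

\begin{lemma}\label{lem:ptolemy}
Let $(b_{ij})$ be a symmetric $4\times4$ matrix with nonnegative entries and at most one positive eigenvalue. Then $x=\sqrt{b_{12}b_{34}}$, $y=\sqrt{b_{13}b_{24}}$, and $z=\sqrt{b_{14}b_{23}}$ satisfy the triangle inequalities.
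\end{lemma}
\begin{proof}
Replace the diagonal by zeros. The new matrix has at most one positive eigenvalue and has trace zero, so its determinant is nonpositive. That determinant equals $-(x+y+z)(y+z-x)(x+z-y)(x+y-z)$.
\end{proof}

The first consequence is a reverse Khovanskii--Teissier inequality with a crude constant; compare \cite{LX17}.

\begin{lemma}\label{lem:rKT}
For $\alpha,\beta,\omega\in\cC$ and $0<k<d$,
\[
Q[\omega]\,Q(\alpha^{[k]},\beta^{[d-k]})\le4^{k(d-k)}\,Q(\alpha^{[k]},\omega^{[d-k]})\,Q(\omega^{[k]},\beta^{[d-k]}).
\]
\end{lemma}
\begin{proof}
Put $w_{i,j}=Q(\alpha^{[i]},\beta^{[j]},\omega^{[d-i-j]})$. Lemma~\ref{lem:ptolemy}, applied to a Gram matrix of $\alpha,\beta,\omega,\omega$, gives $w_{i+1,j+1}w_{i,j}\le4w_{i+1,j}w_{i,j+1}$. Multiply these inequalities over $0\le i<k$ and $0\le j<d-k$.
\end{proof}

The second says that $Q$ is nearly a product wherever log-concavity is far from equality. It is a multilinear version of estimates in \cite[\S3]{HJ26b} and \cite[\S2]{Hu26}.

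\begin{lemma}\label{lem:minor}
Let $\alpha,\beta\in\cC$, let $0<k<d$, and put $w_i=Q(\alpha^{[i]},\beta^{[d-i]})$. Let $x,x'\in V^k$ have all entries between $-\alpha$ and $\alpha$, and let $y,y'\in V^{d-k}$ have all entries between $-\beta$ and $\beta$. Then
\[
|Q(x,y)Q(x',y')-Q(x,y')Q(x',y)|\le C_d\,w_k\sqrt{w_{k-1}w_{k+1}},
\]
where $C_d$ depends only on $d$.
\end{lemma}
\begin{proof}
The expression inside the absolute value is linear in each of the $2d$ entries. Write an entry $z$ of $x$ or $x'$ as $(2\alpha+z)-2\alpha$, and do likewise for $y,y'$. We may thus assume that the entries lie between $\alpha$ and $3\alpha$, respectively between $\beta$ and $3\beta$. For all such tuples, $w_k\le Q(x,y)\le3^dw_k$. Consider
\[
\theta=\log\frac{Q(x,y)Q(x',y')}{Q(x,y')Q(x',y)} .
\]
Suppose first that $x,x'$ differ in one entry only, and so do $y,y'$. Freeze the $d-2$ common entries. Lemma~\ref{lem:ptolemy} gives
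\[
\Bigl|\sqrt{Q(x,y)Q(x',y')}-\sqrt{Q(x,y')Q(x',y)}\Bigr|\le3^d\sqrt{w_{k-1}w_{k+1}} .
\]
Both square roots on the left are at least $w_k$, so $|\theta|\le2\cdot3^d\sqrt{w_{k-1}w_{k+1}}/w_k$. In general, changing one entry at a time expresses $\theta$ as a sum of $k(d-k)$ terms of this kind. Finally, the quantity to be estimated is at most $9^dw_k^2|\theta|$.
\end{proof}

\section{Unipotent groups of symmetries: Proof of Theorem \ref{thm:C}(1)}\label{sec:unip}

Let $L$ be a finitely generated torsion-free nilpotent group. By Malcev's theory, $L$ is a lattice in a simply connected nilpotent Lie group $N$, which we identify with its Lie algebra $\fn$ by the exponential map. The set $L$ contains a lattice of the vector space $\fn$, and every unipotent representation of $L$ extends to a polynomial representation of $N$.

Write $\fn=\bigoplus_{j\ge1}\fm_j$, where $\bigoplus_{i\ge j}\fm_i$ is the $j$-th term of the lower central series. Let $\sigma_t$ act on $\fm_j$ by $t^j$. The \emph{degree} of a polynomial $F$ on $N^k$ will mean the weighted degree for which linear forms on $\fm_j$ have weight $j$. We denote by $F^{(m)}$ the homogeneous part of degree $m$.

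The Baker--Campbell--Hausdorff formula gives the following standard facts. The limit $g*x=\lim_{t\to\infty}\sigma_{1/t}(\sigma_tg\cdot\sigma_tx)$ is a group law on $\fn$ whose Lie algebra is generated by $\fm_1$. If $F$ has degree at most $m$, then $F(gx)$ has degree at most $m$ jointly in $(g,x)$, and its part of degree $m$ is $F^{(m)}(g*x)$. Here $g$ acts diagonally on $x\in N^k$.

Call a sequence of finite sets $B_n\subset L$ \emph{regular} if the sets $\sigma_{1/n}B_n$ are uniformly bounded and their uniform probability measures converge weakly to the normalized Lebesgue measure $\nu$ of a compact set with nonempty interior. The boxes $\{0,\dots,n-1\}^s\subset\bZ^s$ are an example. For a regular sequence and a polynomial $F$ of degree $m$ on $N^k$,
\begin{equation}\label{eq:riemann}
\lim_{n\to\infty}\frac1{n^m|B_n|^k}\sum_{x\in B_n^k}F(x)=\int F^{(m)}\,d\nu^{\otimes k},
\end{equation}
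and the same holds for absolute values. In particular, a polynomial which is $O(n^t)$ on $B_n^k$ has degree at most $t$.

\begin{proposition}\label{prop:unip}
Let $L$ act on a package of degree $d$ by unipotent symmetries, and let $(B_n)$ be regular. There is a staircase $(a_i)$ of length $d$ such that, for $1\le k\le d$, the polynomial
\[
F_k(x_1,\dots,x_k)=Q(x_1H,\dots,x_kH,H^{[d-k]})
\]
on $N^k$ has degree $m_k=2(a_1+\dots+a_k)$. The averages $\alpha_n=|B_n|^{-1}\sum_{g\in B_n}gH$ satisfy
\begin{equation}\label{eq:average}
Q(\alpha_n^{[k]},H^{[d-k]})\sim n^{m_k}.
\end{equation}
\end{proposition}

For a single automorphism, $F_d$ is the dynamical intersection polynomial of \cite{HJ26a}, where its degree is related to $\plov$ by Riemann sums.

\begin{proof}
Unipotent symmetries preserve $Q$, and hence so does $N$, by Zariski density. Let $m_k$ be the degree of $F_k$, with $m_0=0$.

\emph{Step 1: parity and concavity.} The polynomial $F_k$ is positive on $L^k$, and $\sigma_{1/n}L$ becomes dense as $n\to\infty$. So $F_k^{(m_k)}\ge0$ everywhere. Now \eqref{eq:riemann} gives \eqref{eq:average}, and composing with $\sigma_{-1}$ shows that $m_k$ is even. By \eqref{eq:average} and log-concavity, $m_k$ is concave in $k$. Also $m_{k-1}\le m_k$, because $F_{k-1}$ is a restriction of $F_k$. Finally,
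\[
F_d(x_1,\dots,x_d)=F_{d-1}(x_d^{-1}x_1,\dots,x_d^{-1}x_{d-1}),
\]
so $m_d=m_{d-1}$. The integers $a_k=(m_k-m_{k-1})/2$ therefore satisfy $a_1\ge\dots\ge a_d=0$.

\emph{Step 2: there is $c>0$ such that $gH\le c\alpha_n$ for all large $n$ and all $g\in B_n$.} On a space of polynomials of bounded degree, the mean of the absolute value over $\sigma_{1/n}B_n$ converges to the $L^1(\nu)$-norm, uniformly on the unit sphere. For large $n$, this mean thus dominates a fixed multiple of the maximum over $\sigma_{1/n}B_n$. Apply this to $x\mapsto\xi((\sigma_nx)H)$, where $\xi$ is a linear form nonnegative on $\cC$. We get $\xi(gH)\le c\,\xi(\alpha_n)$ with $c$ independent of $\xi$. The claim follows by duality.

\emph{Step 3: no steps larger than one.} Suppose that $a_k-a_{k+1}\ge2$. Write $F=F_k$ and $m=m_k$. For a fixed $y\in V^{d-k}$, put $F_y(x)=Q(x_1H,\dots,x_kH,y)$. By \eqref{eq:mono}, $F_y=O(F)$ on $L^k$, so $F_y$ has degree at most $m$. Apply Lemma~\ref{lem:minor} with $\alpha=c\alpha_n$ and with $\beta$ a large multiple of $H$. It shows that
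\[
P(x,x')\coloneqq F_y(x)F(x')-F(x)F_y(x')=O\bigl(n^{2m-a_k+a_{k+1}}\bigr)\qquad(x,x'\in B_n^k).
\]
Hence $P$ has degree at most $2m-2$. Its part of bidegree $(m,m)$ vanishes, so $F_y^{(m)}=\psi F^{(m)}$ for a scalar $\psi$. The polynomial $R=F_y-\psi F$ has degree less than $m$, and $P=R(x)F(x')-F(x)R(x')$. The part of bidegree $(m-1,m)$ is $R^{(m-1)}(x)F^{(m)}(x')$, and it also vanishes. So $R$ has degree at most $m-2$.

Take $y=(g^{-1}H)^{[d-k]}$ with $g\in N$, so that $F_y(x)=F(gx)$. Translation does not change the top part of a polynomial, whence $\psi=1$. Consequently, the part of $F(gx)$ of degree $m-1$ in $x$ is independent of $g$. In particular, $F^{(m)}(g*x)$ has no term of bidegree $(1,m-1)$. This says that $F^{(m)}$ is annihilated by $\fm_1$, acting by infinitesimal diagonal left translations for the law $*$. As $\fm_1$ generates the Lie algebra, $F^{(m)}(g*x)=F^{(m)}(x)$ for all $g$.

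It follows that $F^{(m)}$ remains nonzero when $x_k$ is set equal to the identity. Then $m_{k-1}=m_k$, that is, $a_k=0$. This contradicts $a_k\ge a_{k+1}+2$.
\end{proof}

We use Pansu's theorem on the shape of large balls \cite{Pan83}, \cite{Bre14} in the following form. Suppose that $L$ has finite index in a group $G$ with a finite symmetric generating set $S\ni1$. Then the sequence $B_n=S^n\cap L$ is regular, and $|B_n|\sim n^{D(G)}$.

\begin{proof}[Proof of the first assertion and of part \textup{(1)} of Theorem \ref{thm:C}]
The Khovanskii--Teissier inequalities give $g_1^*H\cdots g_d^*H\ge H^d$ for automorphisms $g_i$. Hence $\Delta_n^d\ge|S^n|^dH^d$. Also $\Delta_{cn}^d\ge\deg_1(g^n)$ for $g\in S^c$. A polynomial bound on $\Delta_n^d$ therefore forces polynomial growth and zero entropy.

Conversely, assume these two properties. By Gromov's theorem \cite{Gro81}, $G$ has a torsion-free nilpotent subgroup $L$ of finite index. Let $g\in G$ act on the package of $X$ by $(g^{-1})^*$. In zero entropy, the eigenvalues of this operator are roots of unity, by Kronecker's theorem. By the Lie--Kolchin theorem we may shrink $L$ so that it is triangular over $\bC$. Its diagonal characters have finitely generated torsion images. So we may shrink $L$ again, keeping the index finite, until it acts unipotently.

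Write $G=\bigsqcup_iLg_i$ with all $g_i\in S^c$. Put $H'=\sum_ig_iH$ and $B_n=S^n\cap L$. Since $S$ is symmetric,
\[
\sum_{g\in B_{n-c}}gH'\le\Delta_n\le\sum_{g\in B_{n+c}}gH' .
\]
The classes $H$ and $H'$ are bounded by multiples of each other. Pansu's theorem and Proposition~\ref{prop:unip}, applied to $H'$, now give the stated orders of growth. For $k=d$, the two outer terms give the same leading constant, so $\Delta_n^d\sim n^{\plov(G)}$. The upper bound holds because $a_i\le d-i$.
\end{proof}

\section{Factorization at a gap: Proofs of the asymptotic formulas}

Fix a package $(V,\cC,Q)$ of degree $d$, a vector $H\in\cC$, and commuting symmetries $T_1,\dots,T_s$. Let $\cT$ be the group they generate. Let $\cA\subset\cC$ be the set of nonempty finite sums $\sum c_iS_iH$ with $c_i>0$ and $S_i\in\cT$. If an operator $R$ commutes with $\cT$, then
\begin{equation}\label{eq:thick}
RH\le cH\quad\Longrightarrow\quad R\alpha\le c\alpha\ \text{ for all }\alpha\in\cA .
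\end{equation}
In particular, for each $S\in\cT$ there is a constant $c_S$ with $S\alpha\le c_S\alpha$ for all $\alpha\in\cA$.

\begin{proposition}\label{prop:split}
Let $T\in\cT$ have multipliers $\mu_k>\mu_{k+1}$ for some $0<k<d$, and put $\lambda=\lambda_k(T)$. There are packages $(V,\cC,Q_+)$ and $(V,\cC,Q_-)$ of degrees $k$ and $d-k$, on which $\cT$ acts by symmetries, with the following properties.
\begin{enumerate}
\item The eigenvalue $\lambda$ of $T|_{V_k}$ is simple, and all others have smaller modulus. For $x\in V^k$ and $y\in V^{d-k}$,
\[
\lim_{n\to\infty}\lambda^{-n}Q(T^nx,y)=Q_+(x)Q_-(y).
\]
\item One has $Q[\alpha]\asymp Q_+[\alpha]\,Q_-[\alpha]$, uniformly for $\alpha\in\cA$.
\item The multipliers of any $S\in\cT$ for $Q$ are the union, with multiplicities, of its multipliers for $Q_+$ and for $Q_-$. The multipliers of $T$ for $Q_+$ are $\mu_1,\dots,\mu_k$.
\end{enumerate}
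\end{proposition}

Part (1) is closely related to the results of \cite{HJ26b,Hu26} on degree growth at a strict break of the dynamical degrees.

\begin{proof}
(1) Apply Lemma~\ref{lem:minor} with $\alpha=cT^nH$ and $\beta=cH$ for a large constant $c$. It shows that all $2\times2$ minors of $T^n|_{V_k}$ are
\[
O\Bigl(\deg_k(T^n)\sqrt{\deg_{k-1}(T^n)\deg_{k+1}(T^n)}\Bigr).
\]
So the spectral radius of $T$ on $\bigwedge^2V_k$ is at most $\lambda_k\sqrt{\lambda_{k-1}\lambda_{k+1}}<\lambda^2$. Thus exactly one eigenvalue of $T|_{V_k}$, counted with multiplicity, has modulus $\lambda$. It is $\pm\lambda$, and $\lambda^{-n}T^n=(\pm1)^n\Pi+o(1)$ on $V_k$, where $\Pi$ is a projector of rank one. By \eqref{eq:norm}, the numbers $\lambda^{-n}\deg_k(T^n)$ are bounded below by a positive constant. Hence the sign is $+$, and these numbers have a positive limit.

Since $\Pi$ has rank one, the limit in (1) is a product $Q_+(x)Q_-(y)$ of symmetric multilinear forms, and we may take $Q_\pm[H]>0$. Setting $y=H^{[d-k]}$, or $x=H^{[k]}$, and passing to the limit, we see that $Q_\pm$ are nonnegative on $\cC$ and satisfy the signature condition. They are positive on $\cC$, because each element of $\cC$ dominates a positive multiple of $H$. For $S\in\cT$ we have $Q_+(Sx)Q_-(Sy)=\delta(S)Q_+(x)Q_-(y)$, so $S$ multiplies each of $Q_\pm$ by a constant. By construction, $T$ multiplies $Q_+$ by $\lambda$.

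(2) Lemma~\ref{lem:rKT}, applied to $T^nH$, $T^{-n}H$, and $\alpha$, gives
\[
Q[\alpha]\deg_k(T^{2n})\le4^{k(d-k)}\,Q((T^nH)^{[k]},\alpha^{[d-k]})\,Q((T^n\alpha)^{[k]},H^{[d-k]}).
\]
Divide by $\lambda^{2n}$ and let $n\to\infty$. This yields $Q[\alpha]\le4^{k(d-k)}Q_+[\alpha]Q_-[\alpha]$. For the converse, write the spectral projector as a polynomial, $\Pi=\sum_ic_iT^i|_{V_k}$. By \eqref{eq:thick},
\[
Q_+[\alpha]Q_-[\alpha]=\sum_ic_i\,Q((T^i\alpha)^{[k]},\alpha^{[d-k]})=O(Q[\alpha]),
\]
uniformly on $\cA$.

(3) For $t>0$, we have
\[
\lim_{n\to\infty}Q[H+t^nS^nH]^{1/n}=\max_it^i\lambda_i(S)=\prod_i\max\{1,t\mu_i(S)\}.
\]
This function of $t$ determines the multipliers. By (2), it is the product of the corresponding functions for $Q_+$ and $Q_-$. Finally, the $k$ multipliers of $T$ for $Q_+$ have product $\lambda=\mu_1\cdots\mu_k$, so they are the $k$ largest.
\end{proof}

For long orbit sums, the comparison in (2) becomes an asymptotic equality.

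\begin{proposition}\label{prop:product}
In Proposition~\ref{prop:split}, assume that $\mu_k>1\ge\mu_{k+1}$. Let $(\omega_n)$ be any sequence in $\cA$, and put $\Delta_n=\sum_{m=0}^{n-1}T^m\omega_n$. Then
\[
\lim_{n\to\infty}\frac{Q[\Delta_n]}{Q_+[\Delta_n]\,Q_-[\Delta_n]}=\binom dk .
\]
\end{proposition}
\begin{proof}
Put $M=\lfloor\sqrt n\rfloor$. Write $\Delta_n=\alpha_n+\beta_n$, where $\alpha_n$ is the sum of the last $M$ terms.

\emph{Step 1.} We claim that there are $\varepsilon_n\to0$ such that
\begin{equation}\label{eq:small}
\beta_n\le\varepsilon_n\alpha_n\ \text{ in the reduction of }Q_+,\qquad
\alpha_n\le\varepsilon_n\beta_n\ \text{ in the reduction of }Q_- .
\end{equation}
On the reduction of $Q_+$, the spectral radius of $T^{-1}$ is less than $1$, by \eqref{eq:spec}. So $R_n=\sum_{i=M}^{n-1}T^{-i}$ tends to zero there, and $R_nH\le\varepsilon_nH$ with $\varepsilon_n\to0$. By \eqref{eq:thick},
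\[
\beta_n=R_nT^{n-1}\omega_n\le\varepsilon_nT^{n-1}\omega_n\le\varepsilon_n\alpha_n .
\]
On the reduction of $Q_-$, of dimension $\rho$ say, the spectral radius of $T$ is at most $1$. For every $q\ge1$, the coefficients of the characteristic polynomial of $T^q$ are therefore bounded by $2^\rho$. The Cayley--Hamilton theorem gives $T^m\omega\le2^\rho\sum_{i=1}^\rho T^{m-iq}\omega$ for $\omega\in\cC$. Summing over $1\le q\le m/\rho$, we get
\[
\lfloor m/\rho\rfloor\,T^m\omega\le\rho\,2^\rho\sum_{i=0}^{m-1}T^i\omega .
\]
It follows that $\Delta_n\le(1+c/n)^M\beta_n$ for a constant $c$ and all large $n$. This proves \eqref{eq:small}.

\emph{Step 2.} Put $Z_n=Q_+[\alpha_n]Q_-[\beta_n]$. By \eqref{eq:small}, $Q_+[\Delta_n]Q_-[\Delta_n]/Z_n\to1$. Fix $w>0$ and $j\in\bZ$. By \eqref{eq:thick}, $T^j\alpha_n$ and $\alpha_n$ are bounded by fixed multiples of each other. So \eqref{eq:small} also gives
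\[
\frac{Q_+[wT^j\alpha_n+\beta_n]}{Q_+[\alpha_n]}\to w^k\lambda^j,\qquad
\frac{Q_-[wT^j\alpha_n+\beta_n]}{Q_-[\beta_n]}\to1 .
\]
By Proposition~\ref{prop:split}(2), there is a constant $c$, independent of $w$ and $j$, such that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac1{Z_n}\sum_{i=0}^d\binom diw^i\,Q\bigl((T^j\alpha_n)^{[i]},\beta_n^{[d-i]}\bigr)\le c\,w^k\lambda^j .
\end{equation}
All the terms are positive. Taking $j=0$ and letting $w$ tend to $0$ or to $\infty$, we find that $Q(\alpha_n^{[i]},\beta_n^{[d-i]})=o(Z_n)$ for $i\ne k$.

\emph{Step 3.} It remains to prove that $\varphi_n(0)\to0$, where
\[
\varphi_n(j)=\lambda^{-j}Z_n^{-1}Q\bigl((T^j\alpha_n)^{[k]},\beta_n^{[d-k]}\bigr)-1\qquad(j\in\bZ).
\]
The projector $\Pi$ contributes exactly $1$ to the first term. So $\varphi_n$ lies in the fixed finite-dimensional space of functions on $\bZ$ spanned by the matrix coefficients of $\lambda^{-j}T^j(1-\Pi)$ on $V_k$. These functions satisfy a linear recurrence whose characteristic roots are nonzero and have modulus less than $1$. Any nonzero such function is unbounded as $j\to-\infty$.

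By \eqref{eq:limsup} with $w=1$, we have $\limsup_n|\varphi_n(j)|\le c+1$ for every $j$. Thus $(\varphi_n)$ is a bounded sequence in that space, and each of its limit points is a bounded function on $\bZ$, hence zero. Therefore $\varphi_n\to0$.
\end{proof}

From now on, put
\[
\Delta_n=\sum_{0\le m_1,\dots,m_s<n}T_1^{m_1}\cdots T_s^{m_s}H .
\]
Call the package \emph{pure} if, for each $j$, the multipliers of $T_j$ are all larger than $1$, all equal to $1$, or all smaller than $1$.

\begin{lemma}\label{lem:pure}
Suppose that the package is pure. Let $K$ be the set of $j$ for which all multipliers of $T_j$ equal $1$. Then
\[
Q[\Delta_n]\sim n^{|K|d+2\sum_ia_i}\prod_j\Lambda(T_j)^n
\]
for a staircase $(a_i)$ of length $d$, which is zero if $K=\varnothing$.
\end{lemma}
\begin{proof}
Pass to the reduction. If the multipliers of $T_j$ exceed $1$, then $\Lambda(T_j)=\delta(T_j)$, and replacing $T_j$ by $T_j^{-1}$ divides $Q[\Delta_n]$ by $\Lambda(T_j)^{n-1}$. By \eqref{eq:spec}, we may therefore assume that $T_j$ has spectral radius less than $1$ for all $j\notin K$. Then
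\[
H_n\coloneqq\prod_{j\notin K}(1+T_j+\dots+T_j^{n-1})\,H
\]
converges to a vector $H_\infty\ge H$, which lies in $\cC$. For $\omega\in\cC$, put
\[
Z_n(\omega)=Q\Bigl[\prod_{j\in K}(1+T_j+\dots+T_j^{n-1})\,\omega\Bigr].
\]
Since $(1-o(1))H_\infty\le H_n\le(1+o(1))H_\infty$, we have $Q[\Delta_n]=Z_n(H_n)\sim Z_n(H_\infty)$. This settles the case $K=\varnothing$.

For $j\in K$, we have $\delta(T_j)=1$, and all eigenvalues of $T_j$ have modulus $1$. We remove those different from $1$ by a classical device. If $|\zeta|=1$ and $\zeta\ne1$, choose $q\ge1$ with $\operatorname{Re}\zeta^q\le0$. Then $z^{2q}-2(\operatorname{Re}\zeta^q)z^q+1$ has nonnegative coefficients and vanishes at $\zeta$. Taking products, we find a polynomial $R$ with nonnegative coefficients and $R(1)=1$, such that
\[
H'\coloneqq\prod_{j\in K}R(T_j)\,H_\infty\in\cC
\]
lies in the largest subspace $V'$ on which all $T_j$, $j\in K$, are unipotent. Apply Proposition~\ref{prop:unip} to the package $(V',\cC\cap V',Q)$ and to the boxes in $\bZ^K$. It gives $Z_n(H')\sim n^{|K|d+2\sum a_i}$.

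Let $r$ be the degree of $R$. The polynomial $R(z)(1+z+\dots+z^{n-1})$ has degree less than $n+r$. Its coefficients lie in $[0,1]$ and equal $1$ in degrees $r,\dots,n-1$. Hence
\[
Z_{n-r}(H_\infty)\le Z_n(H')\le Z_{n+r}(H_\infty),
\]
and so $Z_n(H_\infty)\sim Z_n(H')$.
\end{proof}

\begin{proof}[Proof of the asymptotic formula and of part \textup{(1)} of Theorem \ref{thm:B}]
Take $T_j=f_j^*$. If the package is not pure, then some $T=T_j^{\pm1}$ has multipliers $\mu_k>1\ge\mu_{k+1}$. For either sign, $\Delta_n$ has the form $\sum_{m<n}T^m\omega_n$ with $\omega_n\in\cA$. So Propositions~\ref{prop:split} and~\ref{prop:product} apply. By induction on the degree, we obtain pure packages $(V,\cC,Q_\nu)$ of degrees $d_\nu$, with $\sum d_\nu=d$, such that
\begin{equation}\label{eq:factor}
Q[\Delta_n]\sim\prod_\nu Q_\nu[\Delta_n],\qquad Q[\alpha]\asymp\prod_\nu Q_\nu[\alpha]\quad(\alpha\in\cA).
\end{equation}
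The multipliers of each $T_j$ are distributed among these factors. Hence $\Lambda(T_j)$ is the product of its values on the factors, and $\sum_\nu|K_\nu|d_\nu=e$. Lemma~\ref{lem:pure} now gives the asymptotic formula, with
\[
p=e+2\sum_{\nu:K_\nu\ne\varnothing}\ \sum_{i=1}^{d_\nu}a_{\nu,i}.
\]
We have $0\le2\sum_ia_{\nu,i}\le d_\nu(d_\nu-1)$, and the $d_\nu$ with $K_\nu\neq\varnothing$ sum to at most $l$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, except part \textup{(3)}]
The asymptotic formula and (1) are the case $s=1$ of what was just proved. For (2), put $T=f^*$. There are now at most three factors in \eqref{eq:factor}: an expanding one of degree $u$, a neutral one $Q_0$ of degree $e$, and a contracting one. Let $H'$ and $(a_i)$ be attached to $Q_0$ as in the proof of Lemma~\ref{lem:pure}. Then $p=e+2\sum a_i$.

Apply \eqref{eq:factor} to $\alpha=H+wT^nH$. Uniformly in $n$ and $w>0$, we obtain
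\[
\max_k\deg_k(T^n)w^k\asymp\max_kE_k(n)w^k,\quad\text{where}\quad
E_k(n)=\max_{\sum i_\nu=k}\ \prod_\nu\deg^{Q_\nu}_{i_\nu}(T^n).
\]
Both $\deg_k(T^n)$ and $E_k(n)$ are log-concave in $k$. A positive log-concave sequence $(c_k)$ satisfies $c_k=\inf_{w>0}w^{-k}\max_ic_iw^i$. Hence $\deg_k(T^n)\asymp E_k(n)$.

For $k=u+1$, the exponential rate $\Lambda$ is reached only with the index $u$ in the expanding factor, $1$ in the neutral factor, and $0$ in the contracting one. Therefore
\[
\deg_{u+1}(f^n)\asymp\Lambda^n\,Q_0\bigl(T^nH',H'^{[e-1]}\bigr)\asymp\Lambda^nn^{2a_1},
\]
and $\kappa=2a_1$. The staircase takes each of the values $0,\dots,a_1$, so $p-e\ge a_1(a_1+1)=\kappa(\kappa+2)/4$.

The upper bound comes from $\mathfrak{sl}_2$-theory; compare \cite{HJ25}. The polynomial $F(t)=Q_0(T^{t_1}H',\dots,T^{t_e}H')$ has total degree $p-e$. By \eqref{eq:mono}, it has degree at most $\kappa$ in each variable, and it is killed by $\sum_i\partial/\partial t_i$. The polynomials of degree at most $\kappa$ in each variable form the $\mathfrak{sl}_2$-module $(\Sym^\kappa\bR^2)^{\otimes e}$. There $\sum_i\partial/\partial t_i$ is the lowering operator, and forms of degree $m$ have weight $2m-e\kappa$. The top part of $F$ is a lowest weight vector, so $2(p-e)\le e\kappa$.
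\end{proof}

\section{Abelian varieties: Proofs of the explicit formulas}

Let $X$ be an abelian variety of dimension $d$. The exponents do not depend on $H$, so we take $H$ to be the class of an ample line bundle. Put $W=V_\ell(X)\otimes\bC$. It has dimension $2d$ and is dual to $H^1_{\et}(X,\bQ_\ell)\otimes\bC$. We pass from volumes to determinants by the Riemann--Roch argument of \cite{Hu22}. As in the appendix to that paper, we use that comparable positive definite forms have comparable determinants.

\begin{lemma}\label{lem:RR}
There is a Hermitian norm on $W$ with the following property. For isogenies $g_i$ and positive rational numbers $t_i$,
\[
\Bigl(\sum_it_i\,g_i^*H\Bigr)^d=H^d\cdot\sqrt{\det q},\qquad q(w)=\sum_it_i\|g_iw\|^2,
\]
where the determinant is taken in an orthonormal basis.
\end{lemma}
\begin{proof}
Let $\dagger$ be the Rosati involution of $H$. We may assume that the $t_i$ are integers. The polarization attached to $\sum t_ig_i^*H$ is $\phi_H\circ\sum t_ig_i^\dagger g_i$. By the Riemann--Roch theorem, and since the degree of an endomorphism is its determinant on $V_\ell(X)$ \cite[\S\S16, 19]{Mum}, the square of the left-hand side is $(H^d)^2\det(\sum t_ig_i^\dagger g_i\,|\,W)$.

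Extend $\dagger$ conjugate-linearly to the semisimple algebra $\End(X)\otimes\bC$. By the positivity of the Rosati involution \cite[\S21]{Mum}, $\operatorname{Tr}(b^\dagger a)$ is a Hermitian inner product on this algebra. For it, the adjoint of left multiplication by $g$ is left multiplication by $g^\dagger$. The module $W$ embeds in a free module, and so inherits an inner product with the same property.
\end{proof}

\begin{lemma}\label{lem:gram}
Let $L$ and a regular sequence $(B_n)$ be as in \S\ref{sec:unip}. Let $L$ act unipotently on a finite-dimensional Hermitian space $Y$, and let $I$ be the augmentation ideal of $L$. There are a basis $(w_i)$ of $Y$ and integers $b_i\ge0$ such that $\#\{i:b_i\ge m\}=\dim I^mY^\vee$ for all $m\ge1$, and
\[
\frac1{|B_n|}\sum_{g\in B_n}\Bigl\|g\sum_iz_iw_i\Bigr\|^2\asymp\sum_in^{2b_i}|z_i|^2,
\]
uniformly for nonzero $(z_i)$ and large $n$.
\end{lemma}
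\begin{proof}
For $w\in Y$, consider the polynomial map $\phi_w(x)=xw$ on $N$. We claim that $\phi_w$ has degree less than $m$ if and only if $I^mw=0$. By the series for $\exp$ and $\log$, the image of $I$ in $\End(Y)$ is the algebra without unit generated by $\fn$. In the expansion of $\exp(x)w$, the coefficients of the monomials of degree $j$ lie in $I^jw$. This gives one implication. Conversely, suppose that $\phi_w$ has degree less than $m$, and let $\xi_1,\dots,\xi_m\in\fn$. Then $\exp(t_1\xi_1)\cdots\exp(t_m\xi_m)w$ has ordinary degree less than $m$ in the $t_i$. Its coefficient $\xi_1\cdots\xi_mw$ thus vanishes, which proves the claim.

Choose a basis $(w_i)$ adapted to the filtration of $Y$ by the degree of $\phi_w$, and let $b_i$ be the degree of $\phi_{w_i}$. The subspace killed by $I^m$ is the annihilator of $I^mY^\vee$, which gives the count of the $b_i$. The top parts of the $\phi_{w_i}$ are linearly independent. The Gram matrix of the vectors $n^{-b_i}w_i$ for the averaged form converges to the Gram matrix of these top parts in $L^2(\nu)$, and this limit is positive definite.
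\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:B}\textup{(2)} and Theorem \ref{thm:A}\textup{(3)}]
Translations act trivially on $\N^1(X)_\bR$ and on cohomology, so we may assume that the $f_j$ are isogenies. By Lemma~\ref{lem:RR}, $\Vol(\Gamma_n)^2$ is a constant multiple of the determinant of
\[
q_n(w)=\sum_{0\le m_1,\dots,m_s<n}\|f_1^{m_1}\cdots f_s^{m_s}w\|^2 .
\]
We only need its order of growth. We may therefore change the norm so that the joint generalized eigenspaces $W_\chi=U_\chi^\vee$ are orthogonal, and treat each $W_\chi$ separately.

If $|\chi_j|>1$, replacing $f_j$ by its inverse on $W_\chi$ divides the determinant by $|\chi_j|^{2(n-1)\dim W_\chi}$. After these replacements, the operators with $j\notin K_\chi$ have spectral radius less than $1$. Summing over their powers changes the norm only by bounded factors. For $j\in K_\chi$, we may replace $f_j$ by the unipotent operator $\chi_j^{-1}f_j$ without changing $q_n$. Lemma~\ref{lem:gram}, applied to boxes, now gives
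\[
\det(q_n|_{W_\chi})\asymp n^{|K_\chi|\dim U_\chi+2\sum_{m\ge1}\dim I_\chi^mU_\chi}\prod_j\max\{1,|\chi_j|\}^{2n\dim U_\chi}.
\]
Multiplying over $\chi$ and taking square roots proves Theorem~\ref{thm:B}(2).

For $s=1$, a Jordan block of size $k$ contributes $k/2+\sum_{m=1}^k(k-m)=k^2/2$ if its eigenvalue has modulus $1$, and nothing otherwise. The blocks of $J$ and of $\overline J$ contribute equally. This proves Theorem~\ref{thm:A}(3).
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $k_1\ge k_2\ge\cdots$ be a partition of $e$, where $1\le e\le d$, and let $E$ be an elliptic curve. On $E^e\times E^{d-e}$, let $f$ be the product of $\bigoplus_iJ_{1,k_i}$ and multiplication by $2$. Then $e(f)=e$, $\kappa=2(k_1-1)$, and $p=\sum k_i^2$. The partitions $(1,\dots,1)$ and $(e)$ give equality in Theorem~\ref{thm:A}(1). The partitions $(k_1,1,\dots,1)$ and $(k_1,\dots,k_1)$ give equality in Theorem~\ref{thm:A}(2).
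\end{remark}

\begin{proof}[Proof of parts \textup{(2)} and \textup{(3)} of Theorem \ref{thm:C}]
(2) Automorphisms of zero entropy are quasi-unipotent on $V_\ell(X)$ by \cite[Theorem~1.8]{Hu22}. So the subgroup $L$ in the proof of (1) can be chosen to act unipotently on $W$ as well. The spaces $I^mU$ depend only on the Zariski closure of the image of $L$. This closure is connected, so it is the same for all finite index subgroups acting unipotently.

Let $B_n=S^n\cap L$, and let $\alpha_n$ be the average of the $g^*H$ over $g\in B_n$. By Proposition~\ref{prop:unip} and Lemmas~\ref{lem:RR} and~\ref{lem:gram},
\[
\prod_{i=1}^d(1+tn^{2a_i})^2\asymp\bigl((H+t\alpha_n)^d\bigr)^2\asymp\prod_{i=1}^{2d}(1+tn^{2b_i}),
\]
uniformly for rational $t>0$ and large $n$. Taking $t=n^{-2m}$ gives
\[
2\sum_i\max\{a_i-m,0\}=\sum_i\max\{b_i-m,0\}
\]
for all integers $m\ge0$. Successive differences give $2\,\#\{i:a_i\ge m\}=\#\{i:b_i\ge m\}=\dim I^mU$.

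(3) We identify $H^1_{\et}(E^d,\bQ_\ell)$ with $\bZ^d\otimes H^1_{\et}(E,\bQ_\ell)$, and describe subgroups of $\GL_d(\bZ)\subset\Aut(E^d)$ by their action on the basis $v_1,\dots,v_d$ of the first factor. Given a staircase $(a_i)$, let $G$ consist of all integer matrices $g$ such that each $(g-1)v_i$ is a combination of the $v_j$ with $a_j>a_i$. This group is finitely generated and nilpotent. Since all the values $0,\dots,a_1$ occur, $I^m\bQ^d$ is spanned by the $v_j$ with $a_j\ge m$. By (2), the staircase of $G$ is $(a_i)$.

For the last assertion we may assume that $d\ge2$. Let $1\le k<d$ and $0\le j\le k$. Define $A$ by $Av_i=v_{i+1}$ for $i<k$, and $B$ by $Bv_j=v_{k+1}$, with all other basis vectors sent to zero (so $B=0$ if $j=0$). The matrices $1+A$ and $1+B$ generate a unipotent group with $\sum_{m\ge1}\dim I^m\bQ^d=\binom k2+j$. These numbers fill the interval from $0$ to $\binom d2$.
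\end{proof}

\appendix

\section{A staircase which does not come from a Jordan form}\label{app}

For one unipotent automorphism of an abelian variety, the staircase is the union of the sets $\{0,\dots,k_i-1\}$. In particular, the value $1$ occurs in it at least as often as the value $2$. This can fail for an abstract package. The following example is not used in the proofs above.

\begin{proposition}
There is a package of degree $8$ with a unipotent symmetry whose staircase is $(2,2,2,1,1,0,0,0)$.
\end{proposition}
\begin{proof}
Let $V$ be the space of real Hankel matrices $(x_{i+j})_{0\le i,j\le2}$, and let $\cC$ be the cone of positive definite ones. Regard $x_i$ as the value at $z^i$ of a linear form on the polynomials of degree at most $4$. Then $\mathrm{SL}_2(\bR)$ acts on $V$ and preserves $\cC$. The ring of invariants is generated by
\[
I_2=x_0x_4-4x_1x_3+3x_2^2\quad\text{and}\quad I_3=\det(x_{i+j}).
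\]
Let $T$ be induced by $z\mapsto z+1$.

Consider the graded algebra $M=\Sym(V)/\operatorname{Ann}(I_3)$. By Alexandrov's inequality for mixed discriminants, with its equality case, the Hessian of $I_3$ has signature $(1,4)$ on $\cC$. So $M$ has graded dimensions $(1,5,5,1)$, and it is a Lefschetz module polarized by each $v\in\cC$. The same is then true of the summand $\bigwedge^6M$ of $M^{\otimes6}$, on which $V$ acts by the Leibniz rule. Its extreme graded pieces are the lines $M^0\otimes\det M^1$ and $\det M^2\otimes M^3$, in degrees $5$ and $13$.

Let $Q(v_1,\dots,v_8)$ be the scalar by which $v_1\cdots v_8$ maps the first line to the second, normalized to be positive on the diagonal of $\cC^8$. By Cattani's theorem \cite{Cat08}, a Lefschetz module polarized by all elements of a convex cone satisfies the Hodge--Riemann relations for mixed products of elements of that cone. In the two lowest degrees, these relations imply that $(V,\cC,Q)$ is a package.

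Computing in a basis adapted to the Lefschetz decomposition for $v$, we see that $Q[v]$ is a constant multiple of
\[
\det(v^3\colon M^0\to M^3)\cdot\det(v\colon M^1\to M^2).
\]
The second factor is the Hessian determinant of $I_3$. It is a nonzero invariant of degree $5$, hence a multiple of $I_2I_3$. We may thus take $Q[v]=I_2I_3^2$, and $T$ is a symmetry.

The $i$-th coordinate of $T^tv$ has degree at most $i$ in $t$, and it equals $t^i$ when $v=(1,0,0,0,0)$. By \eqref{eq:mono}, the degree $m_k$ in Proposition~\ref{prop:unip} is therefore the largest sum of $k$ of the eight indices in a monomial of $I_2I_3^2$. In each monomial the indices sum to $16$. The highest power of $x_4$ is $x_4^3$, and its coefficient is $x_0(x_0x_2-x_1^2)^2$. Hence $(m_1,\dots,m_8)=(4,8,12,14,16,16,16,16)$.
\end{proof}

\begin{thebibliography}{CPR21}

\bibitem[Bas72]{Bas72} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. \textbf{25} (1972), 603--614.

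\bibitem[Bre14]{Bre14} E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. \textbf{8} (2014), 669--732.

\bibitem[Cat08]{Cat08} E. Cattani, \emph{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations}, Int. Math. Res. Not. (2008), Art. ID rnn025.

\bibitem[CPR21]{CPR21} S. Cantat and O. Paris-Romaskevich, \emph{Automorphisms of compact K\"ahler manifolds with slow dynamics}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1351--1389.

\bibitem[DP04]{DP04} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem[DS05]{DS05} T.-C. Dinh and N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. \textbf{161} (2005), 1637--1644.

\bibitem[Gro81]{Gro81} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

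\bibitem[Gro03]{Gro03} M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. \textbf{49} (2003), 217--235.

\bibitem[Gui73]{Gui73} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[HJ25]{HJ25} F. Hu and C. Jiang, \emph{An upper bound for polynomial volume growth of automorphisms of zero entropy}, arXiv:2408.15804.

\bibitem[HJ26a]{HJ26a} F. Hu and C. Jiang, \emph{A lower bound for polynomial volume growth of automorphisms of zero entropy}, arXiv:2604.21398.

\bibitem[HJ26b]{HJ26b} F. Hu and C. Jiang, \emph{Uniform Tur\'an estimates and sharp bounds for degree and mixed orbit growth}, arXiv:2609.29877.

\bibitem[Hu22]{Hu22} F. Hu, \emph{Polynomial volume growth of quasi-unipotent automorphisms of abelian varieties} (with an appendix in collaboration with C. Jiang), arXiv:2208.11120.

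\bibitem[Hu26]{Hu26} F. Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem[LOZ25]{LOZ25} H.-Y. Lin, K. Oguiso, and D.-Q. Zhang, \emph{Polynomial log-volume growth and the GK-dimensions of twisted homogeneous coordinate rings}, J. Noncommut. Geom. \textbf{19} (2025), 451--493.

\bibitem[LX17]{LX17} B. Lehmann and J. Xiao, \emph{Correspondences between convex geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Art. 6.

\bibitem[Mum70]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pan83]{Pan83} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem[Xie24]{Xie} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, preprint, 2024.

\end{thebibliography}

\end{document}
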